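\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{\langle r\rangle}
\newcommand{\pa}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Wave tails in the asymptotically flat stationary setting]{Pointwise decay and late time tails of waves on stationary spacetimes which tend toward flat at an arbitrary rate}
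\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study waves on stationary $(1+3)$ dimensional spacetimes whose metric differs from the Minkowski metric by a symbol of order $-\kappa$, where $\kappa$ is any positive number. No symmetry and no expansion at infinity are imposed. Assuming weak local energy decay, we prove the bound $\la t+r\ra^{-1}\la s\ra^{-\kappa-1}$, where $s$ is the retarded time. This was known for $\kappa>1$, and for $\kappa=1$ under structural conditions on the leading part of the metric. We also find the leading term of the wave, uniformly up to null infinity. At a fixed point in space it is a multiple of $K(t/2)$, where $K(r)$ is an explicit expression in the spherical means of the metric and the potential. In particular, the rate $t^{-\kappa-2}$ is attained for every $\kappa>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the late time behavior of waves on a stationary $(1+3)$ dimensional spacetime whose metric $\g$ approaches the Minkowski metric $\m$ like $r^{-\kappa}$, where $r=|x|$. Morgan \cite{Mor} proved that waves decay locally like $t^{-\kappa-2}$ when $\kappa\ge2$ is an integer and the leading part of $\g-\m$ is spherically symmetric. We prove that this law holds for every real $\kappa>0$, with no symmetry, and we compute the term which is responsible for it. Table \ref{table} compares the closest results.

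\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
 & \textsc{Metric Behavior} & \textsc{Local Decay} & \textsc{Leading Term}\\ \hline
\cite{Tat} & $\kappa=1$, radial leading part & $t^{-3}$ & no\\ \hline
\cite{Hin} & $\kappa=1$, Schwarzschild leading part & $t^{-3}$ & yes\\ \hline
\cite{Mor} & $\kappa=2,3,\dots$, radial leading part & $t^{-\kappa-2}$ & no\\ \hline
\cite{MW} & $\kappa>1$, not an integer & $t^{-\kappa-2+\eps}$ & no\\ \hline
\cite{Looi} & $\kappa>1$ & $t^{-\kappa-2}$ & no\\ \hline
\textbf{This paper} & $\kappa>0$ & $t^{-\kappa-2}$ & yes\\ \hline
\end{tabular}
\medskip
\caption{Decay rates and leading terms}\label{table}
\end{table}

The rate $t^{-3}$ was predicted by Price \cite{Pri} for the Schwarzschild metric. Tataru \cite{Tat} derived it from weak local energy decay for a large class of metrics, and \cite{Mor} builds on his method. Nonintegral $\kappa>1$ was treated by Morgan and Wunsch \cite{MW} with a small loss. Looi \cite{Looi} obtained the global bound $\la t+r\ra^{-1}\la t-r\ra^{-\kappa-1}$ for all $\kappa>1$, and also allowed time dependent coefficients.

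Less is known for $\kappa\le1$, where the light cones of $\g$ can drift arbitrarily far from the flat ones by an amount which depends on the direction. For nontrapping perturbations of the Laplacian, local decay at the rates $t^{-2+\eps}$ and $t^{-2}$ was proved in \cite{BH} and \cite{BB}. The comparison with free waves by Fahs and Royer \cite{FR} improves this to $t^{-\kappa-2+\eps}$. The general framework of Hintz \cite{Hin2} yields the local rate $t^{-2}$ in three dimensions. Our bound has no loss, holds up to null infinity, and permits $dt\,dx_i$ terms and trapping.

Leading terms were first obtained by Angelopoulos, Aretakis and Gajic \cite{AAG} on spherically symmetric backgrounds, and by Hintz \cite{Hin} for metrics with a Schwarzschild leading part and for $r^{-3}$ potentials. Luk and Oh \cite{LO} developed a general method, which covers dynamical and nonlinear problems, for coefficients with an expansion in the functions $r^{-j}\log^kr$, $j\in\mathbb N$. In these works the tail is a coefficient in an asymptotic expansion. A general symbol has no expansion, and neither does the tail it produces. In the physics literature it is argued, for one dimensional potentials, that the tail comes from a single scattering near $r=t/2$ (see \cite{CLSY} and \cite{Hod}). We prove a precise form of this prediction for general stationary metrics.

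\subsection{The Wave Equation}
We consider the Cauchy problem
\begin{equation}\label{cauchy}
\PP u:=(\Box_\g+V)u=f,\qquad u(0)=u_0,\qquad \pa_tu(0)=u_1,
\end{equation}
where $\Box_\g=|\g|^{-1/2}\pa_\alpha|\g|^{1/2}\g^{\alpha\beta}\pa_\beta$, so that $\Box_\m=-\pa_t^2+\Delta$. Latin indices are spatial. We write $\omega=x/r$, and we denote the rotation vector fields by $\Omega$ and the Laplacian of the unit sphere by $\Delta_\omega$. The mean of a function $F$ over the sphere of radius $r$ is $\overline F(r)$. We fix a smooth radial function $\rr=\la x\ra$ with $\max(1,r)\le\rr\le\max(2,r)$. For other scalar quantities, $\la s\ra=(1+|s|^2)^{1/2}$.

\subsection{Energy Estimates}
Let $A_j=\{2^j\le\rr\le2^{j+1}\}$, $j\ge0$, and set
\begin{align*}
\|u\|_{LE^{1,N}}&=\sum_{|\beta|\le N}\sup_j\big\|\rr^{-\frac12}\big(|\pa\pa^\beta u|+\rr^{-1}|\pa^\beta u|\big)\big\|_{L^2(\R_+\times A_j)},\\
\|f\|_{LE^{*,N}}&=\sum_{|\beta|\le N}\sum_j\|\rr^{\frac12}\pa^\beta f\|_{L^2(\R_+\times A_j)},
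\end{align*}
where the derivatives are in space and time.

\begin{definition}
Weak local energy decay holds if there is an integer $\varpi\ge0$ such that solutions of \eqref{cauchy} satisfy
\begin{equation}\label{wled}
\|u\|_{LE^{1,N}}\lesssim_N\|\nabla u_0\|_{H^{N+\varpi}}+\|u_1\|_{H^{N+\varpi}}+\|f\|_{LE^{*,N+\varpi}},\qquad N\ge0.
\end{equation}
\end{definition}

This is the assumption of \cite{Mor}, where $\varpi=3$. It holds for $\Box_\m$ and for its small perturbations in the classes below; see \cite{MT} and \cite{MST}.

\subsection{Symbol Classes and Weighted Sobolev Spaces}
A function belongs to $S^k$ if $|\pa_x^\beta F|\lesssim_\beta\rr^{k-|\beta|}$ for all $\beta$, and $S^{-\infty}=\bigcap_kS^k$. If $F$ and $w>0$ depend on $x$ and on parameters, possibly including a frequency $\tau$, then $F=\OO(w)$ means
\[
|(\tau\pa_\tau)^j\pa_x^\beta F|\lesssim_{j,\beta}\rr^{-|\beta|}w\qquad\text{for all }j,\beta,
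\]
uniformly in the parameters. The space $\HH^\alpha$ consists of the functions for which all the norms
\[
\|v\|_{N,\alpha}=\sum_{|\beta|\le N}\|\rr^{\alpha-\frac32+|\beta|}\pa_x^\beta v\|_{L^2(\R^3)}
\]
are finite. Sobolev embedding on the sets $A_j$ gives $S^{-\alpha'}\subset\HH^\alpha\subset S^{-\alpha}$ for $\alpha'>\alpha$. We measure initial data of class $C^\nu$ by
\[
\NN_{\nu,\gamma}=\sum_{|\beta|\le\nu}\sup_x\rr^{\gamma+2+|\beta|}\big(|\pa^\beta u_0|+\rr|\pa^\beta u_1|\big).
\]

\subsection{Statement of Main Theorems}
Let $\kappa>0$, and let $\g$ be a smooth Lorentzian metric on $\R\times\R^3$.

\noindent\underline{Assumptions}
\begin{enumerate}
\item The coefficients of $\g$ do not depend on $t$, and the level sets of $t$ are spacelike.
\item The Cartesian components of $\h=\g-\m$ lie in $S^{-\kappa}$. The potential $V(x)$, which may be complex, lies in $S^{-\kappa-2}$.
\item The estimate \eqref{wled} holds.
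\end{enumerate}

In Section \ref{coord} we construct from $\g$ a retarded time $s=t-\varphi(x)$. It satisfies $\varphi-\rr\in S^{1-\kappa}$ if $\kappa\ne1$, and $|\varphi-r|\lesssim\log(2+r)$ if $\kappa=1$.

\begin{theorem}\label{thm1}
Let $\kappa>0$ and let Assumptions 1--3 hold. For each integer $m\ge0$ there is a $\nu=\nu(\kappa,m,\varpi)$ such that the solution of \eqref{cauchy} with $f=0$ satisfies
\[
|\pa_t^mu(t,x)|\lesssim\frac{\NN_{\nu,\kappa}}{\la t+r\ra\,\la t-\varphi(x)\ra^{\kappa+1+m}},\qquad t\ge0,\quad x\in\R^3.
\]
\end{theorem}

For $\kappa>1$ one may replace $\varphi$ by $r$, and the rate is that of \cite{Mor} and \cite{Looi}. The new range is $0<\kappa\le1$. The spatial decay required of the data is no stronger than in \cite{Mor}, and the uniform energy bounds assumed there are not needed. Unlike \cite{Mor}, we do not give a numerical value for $\nu$.

To describe the leading term, put $\h_{rr}=\h_{ij}\omega^i\omega^j$ and $\h_T=\delta^{ij}\h_{ij}-\h_{rr}$, and define
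\begin{equation}\label{K}
K(r)=\overline V+\frac1{2r}\pa_r\big(\overline{\h_{tt}}+\overline{\h_{rr}}\big)-\frac1{4r}\pa_r^2\big(r\,\overline{\h_T}\big).
\end{equation}
We will see that there is exactly one stationary solution $Y(x)$ of $\PP Y=0$ for which $Y-1$ is a symbol of negative order. If $V=0$, then $Y=1$. Set
\begin{equation}\label{charge}
c=\frac1{4\pi}\int_{t=0}\g^{t\alpha}\big(u\,\pa_\alpha Y-Y\pa_\alpha u\big)|\g|^{\frac12}\,dx .
\end{equation}

\begin{theorem}\label{thm2}
Let $\kappa>0$, let Assumptions 1--3 hold, and let $\kappa\le\gamma<\kappa+\min(\kappa,1)$. For each $m\ge0$ there is a $\nu=\nu(\kappa,\gamma,m,\varpi)$ such that the solution of \eqref{cauchy} with $f=0$ has the following properties.
\begin{enumerate}
\item For $x$ in a compact set and $t\ge1$,
\begin{equation}\label{localtail}
\Big|u(t,x)-\frac c2\,Y(x)\,K\Big(\frac t2\Big)\Big|\lesssim\frac{\NN_{\nu,\gamma}}{t^{\gamma+2}}.
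\end{equation}
\item In the normalized coordinates $(s,x)$ of Section \ref{coord}, for $s\ge8$ and all $x$,
\begin{equation}\label{globaltail}
\big|\pa_s^m\big(u-c\,YU\big)\big|\lesssim\frac{\NN_{\nu,\gamma}}{(s+r)\,s^{\gamma+1+m}}.
\end{equation}
Here, with $T=s+\rr$ and with the function $q$ determined by $\g$ and $V$ in \eqref{qdef},
\begin{equation}\label{U}
U(s,x)=\frac1{2\pi(T^2-r^2)}\int_{\mathbb S^2}\rho^3q(\rho\omega')\,d\omega',\qquad \rho=\frac{T^2-r^2}{2(T-x\cdot\omega')}.
\end{equation}
\end{enumerate}
\end{theorem}

Since $Y\not\equiv0$, the condition $c=0$ defines a hyperplane in the space of smooth compactly supported data. Hence \eqref{localtail} has the following consequence.

\begin{corollary}
Under the assumptions of Theorem \ref{thm2}, all solutions with data in $C_c^\infty$ are locally $O(t^{-\gamma-2})$ if and only if $K(r)=O(r^{-\gamma-2})$. They are all locally $o(t^{-\kappa-2})$ if and only if $K(r)=o(r^{-\kappa-2})$.
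\end{corollary}

For example, $\h=0$ and $V=\eps\rr^{-\kappa-2}$ give $K=\eps r^{-\kappa-2}$ for $r\ge2$, while $\h=\eps\rr^{-\kappa}dt^2$ and $V=0$ give $K=-\frac12\eps\kappa r^{-\kappa-2}$. Taking $\eps$ small shows that Theorem \ref{thm1} is sharp for every $\kappa>0$. On the other hand, the components $\h_{ti}$ do not enter $K$, and neither does any part of $\h$ or $V$ whose average over rotations is zero. Such perturbations produce faster decay than their size suggests.

For a metric which agrees with the Schwarzschild metric of mass $M$ near infinity, $K=-2Mr^{-3}+O(r^{-4})$, and \eqref{localtail} returns the tail $-8Mc\,t^{-3}$ of \cite{AAG} and \cite{Hin}. One needs $\gamma>\kappa$ to isolate the leading term, because data with $\gamma=\kappa$ can contribute at the same order (compare \cite{Are}).

\subsection{Cutoff Functions}
We fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. We put $\chi_{<R}=\chi(r/R)$ and $\chi_{>R}=1-\chi_{<R}$. The letters $\lambda$ and $\Lambda$ range over $1,2,4,\dots$. The dyadic pieces of a function are obtained from a smooth partition of unity subordinate to the regions $\rr\approx\lambda$.

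\subsection{Argument Summary}
As in \cite{Tat} and \cite{Mor}, we normalize the operator, turn \eqref{wled} into a resolvent bound, and study the resolvent $R_\tau$ near $\tau=0$. Our coordinates are of Bondi type. Following Vasy \cite{Vas} and Hintz \cite{Hin}, we take the Fourier transform in the retarded time, so that $R_\tau$ maps symbols to symbols. We derive this property from \eqref{wled} with the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR}.

The low frequency argument differs from those of \cite{Tat}, \cite{Mor}, \cite{Hin} and \cite{MW}, in that we do not expand $R_\tau$ at $\tau=0$. On each set $|\tau|\approx\Lambda^{-1}$ we compute modulo polynomials in $\tau$ which may depend on $\Lambda$, as in Campanato's description of H\"older spaces \cite{Cam}. This allows us to truncate sources at $r\approx\Lambda$, after which all their moments are finite. No expansion of the coefficients is needed, and integer values of $\kappa$ play no special role in this step. Modulo polynomials and a smaller error, $R_\tau$ reduces to the flat resolvent applied to the single function $q$, whose inverse Fourier transform is explicit. When $\kappa=1$ the coordinate change introduces a logarithm, which we remove by an orthogonality relation on the sphere.

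\noindent\underline{Outline of the Paper}
\begin{itemize}
\item Section \ref{coord}: Normalize the operator and compute $q$.
\item Section \ref{prelim}: Construct the resolvent on the spaces $\HH^\alpha$.
\item Section \ref{zero}: Analyze the resolvent at zero frequency.
\item Section \ref{low}: Compare $R_\tau$ with the flat resolvent modulo polynomials.
\item Section \ref{pointwise}: Bound $U$, and convert polynomial approximation into decay.
\item Section \ref{final}: Prove Theorems \ref{thm1} and \ref{thm2}.
\end{itemize}

\section{Coordinate Change}\label{coord}

In this section we remove the perturbation from all terms of $\PP$ which contain a time derivative, up to rapidly decaying errors. For the rest of the paper, $\mu=\kappa$ if $\kappa\neq1$, and $\mu$ is an arbitrary number in $(\frac12,1)$ if $\kappa=1$.

We have $\PP=\g^{tt}\pa_t^2+\pa_tB+L$, where
\[
B=2\g^{ti}\pa_i+|\g|^{-\frac12}\big(\pa_i(|\g|^{\frac12}\g^{ti})\big),\qquad L=|\g|^{-\frac12}\pa_i|\g|^{\frac12}\g^{ij}\pa_j+V .
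\]
In the coordinates $(s,x)$ with $s=t-\varphi(x)$, this becomes
\begin{equation}\label{sform}
\PP=\mathfrak e(\varphi)\pa_s^2-2\pa_s(X+b)+L,
\end{equation}
where $X=X^i\pa_i$ and
\[
\mathfrak e(\varphi)=\g^{tt}-2\g^{ti}\pa_i\varphi+\g^{ij}\pa_i\varphi\pa_j\varphi,\qquad X^i=\g^{ij}\pa_j\varphi-\g^{ti},\qquad b=\tfrac12|\g|^{-\frac12}\pa_i(|\g|^{\frac12}X^i).
\]

\begin{lemma}\label{phase}
For large $r$ there are real functions $\psi$, $a_1$ and an $\mathbb S^2$ valued function $\theta$, independent of the choice of $\mu$, with
\[
\psi\in S^{1-\mu},\qquad\pa_r\psi\in S^{-\kappa},\qquad a_1,\ \theta-\omega\in S^{-\mu},
\]
such that for $\varphi=r+\psi$ and $a=r^{-1}(1+a_1)$ the functions $\mathfrak e(\varphi)$, $(X+b)a$ and $X\theta$ lie in $S^{-\infty}$.
\end{lemma}

\begin{proof}
If $k\ne1$, then every element of $S^{-k}$ equals $\pa_r\eta$ for some $\eta\in S^{1-k}$: integrate from $r=2$ if $k<1$, and from infinity if $k>1$. For $\psi\in S^{1-\mu}$ and $\eta\in S^{1-k}$ with $k\ge\mu$,
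\[
\mathfrak e(r+\psi+\eta)-\mathfrak e(r+\psi)-2\pa_r\eta\in S^{-k-\mu}.
\]
Starting from $\mathfrak e(r)\in S^{-\kappa}$, we can therefore lower the order of the error repeatedly. If $\kappa<1$ and the value $k=1$ occurs, we replace it by a slightly smaller number. If $\kappa=1$, the first correction is $-\frac12\int_2^r\mathfrak e(r)$, integrated along rays. It lies in $S^\eps$ for all $\eps>0$, and its radial derivative lies in $S^{-1}$. The next error is then in $S^{-3/2}$, so the later corrections lie in $S^{-1/2}$. In all cases an asymptotic sum of the corrections gives $\psi$.

Now $X^i-\omega^i\in S^{-\mu}$ and $b-r^{-1}\in S^{-1-\mu}$. Thus for $\eta\in S^{-k}$, both $X\eta$ and $r(X+b)(r^{-1}\eta)$ equal $\pa_r\eta$ modulo $S^{-1-k-\mu}$. We start from $\omega$ and from $1$ respectively, correct the errors by integrating from infinity, and sum asymptotically. This gives $a$ and a vector valued function, which we divide by its length to obtain $\theta$.
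\end{proof}

Extend $\psi$ smoothly to $\R^3$ and set $\varphi=\rr+\psi$. For $R$ large, the differential of
\[
\tilde x=x+\chi_{>R}\,r(\theta-\omega)
\]
is uniformly close to the identity. Hence $x\mapsto\tilde x$ is a diffeomorphism of $\R^3$. Both it and its inverse differ from the identity by elements of $S^{1-\mu}$, so the classes $S^k$ and $\HH^\alpha$ are preserved. For large $r$ we have $|\tilde x|=r$. We call $(s,\tilde x)$ \emph{normalized coordinates}, and we drop the tilde when working in them.

Choose positive functions $A,n\in1+S^{-\mu}$ with $A=ra$ and $n=Xr$ for large $r$, and define
\[
Pv=(nA)^{-1}\PP(Av).
\]
Let $P_\tau$ be obtained from $P$ by replacing $\pa_s$ with $i\tau$. For $\g=\m$ and $V=0$ we take $\varphi=\rr$, $\tilde x=x$ and $A=n=1$, which gives
\[
P^\flat_\tau=e^{i\tau\rr}(\Delta+\tau^2)e^{-i\tau\rr}=\Delta+\tau Q_1^\flat+\tau^2Q_2^\flat .
\]
For $r\ge2$ we have $Q^\flat_1=-2i(\pa_r+r^{-1})$ and $Q_2^\flat=0$.

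\begin{proposition}\label{normal}
In normalized coordinates,
\begin{equation}\label{pform}
P_\tau=P_\tau^\flat+W+\tau W_1+\tau^2W_2=:P_0+\tau Q_1+\tau^2Q_2 .
\end{equation}
Here $W=\sum_{|\beta|\le2}w_\beta\pa^\beta$ with $w_\beta\in S^{|\beta|-2-\mu}$, and $w_\beta$ is real for $|\beta|=2$. The operators $W_1$ and $W_2$ have orders $1$ and $0$, and their coefficients lie in $S^{-\infty}$.
\end{proposition}

\begin{proof}
The operator $L-\Delta$ has the form claimed for $W$. This remains true after the change of variables and the multiplications by $A$ and $(nA)^{-1}$. The coefficient of $\pa_s^2$ is $n^{-1}\mathfrak e(\varphi)\in S^{-\infty}$. For large $r$, the new polar coordinates are $(r,\theta)$. Modulo rapidly decaying coefficients, Lemma \ref{phase} gives $X=n\pa_r$ and $(X+b)A=na$, so that $(nA)^{-1}(X+b)(Av)=\pa_rv+r^{-1}v$. The claim follows from \eqref{sform}.
\end{proof}

The tail is generated by the function
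\begin{equation}\label{qdef}
q=\chi_{>2}\,P_0(r^{-1})\in S^{-3-\mu},
\end{equation}
which agrees with $W(r^{-1})$ and with $(nA)^{-1}La$ for large $r$.

\begin{lemma}\label{qlemma}
On $r\ge2$ we have $r\overline q-K\in S^{-2-2\mu}$. If $\kappa=1$, then also
\begin{equation}\label{qlog}
q-\tfrac12r^{-4}\Delta_\omega(\Delta_\omega+2)\psi\in S^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider large $r$. The factor $(nA)^{-1}$ and the change of variables alter $La\in S^{-3-\mu}$ by an element of $S^{-3-2\mu}$. We may therefore replace $q$ by $La$ and compute in the original coordinates.

Write $|\g|^{1/2}\g^{ij}=\delta^{ij}+k^{ij}$. Modulo $S^{-3-2\mu}$, the function $La$ equals
$\Delta(r^{-1}a_1)+\pa_i(k^{ij}\pa_jr^{-1})+r^{-1}V$.
The spherical mean of $\operatorname{div}J$ is $r^{-2}\pa_r(r^2\overline{J\cdot\omega})$. Hence
\begin{equation}\label{mean}
r\overline{La}=\pa_r^2\overline{a_1}-r^{-1}\pa_r\overline{k^{rr}}+\overline V\quad\text{modulo }S^{-2-2\mu}.
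\end{equation}
The next identities hold modulo $S^{-2\mu}$. Linearizing $|\g|^{1/2}\g^{rr}$ and the relation $\mathfrak e(\varphi)\in S^{-\infty}$ gives
\[
k^{rr}=\tfrac12(\h_T-\h_{tt}-\h_{rr}),\qquad\pa_r\psi-\g^{tr}=\tfrac12(\h_{tt}+\h_{rr}).
\]
It follows that $|\g|^{1/2}Xr=1+k^{rr}+\pa_r\psi-\g^{tr}=1+\frac12\h_T$. The field $|\g|^{1/2}a^2X$ has Euclidean divergence $2|\g|^{1/2}a(X+b)a\in S^{-\infty}$, and its flux through large spheres tends to $4\pi$. Thus the mean of $(1+a_1)^2|\g|^{1/2}Xr$ lies in $1+S^{-\infty}$, which gives $\overline{a_1}=-\frac14\overline{\h_T}$. Substituting into \eqref{mean} yields \eqref{K}.

Now let $\kappa=1$, and recall that $2\mu>1$. Since $\pa_r\psi\in S^{-1}$ and $X^i-\pa_i\varphi\in S^{-1}$, we have $Xr\in1+S^{-1}$ and $b\in r^{-1}+\frac12r^{-2}\Delta_\omega\psi+S^{-2}$. The identity
\[
r(X+b)a=Xa_1+(1+a_1)(b-r^{-1}Xr)
\]
then gives $\pa_ra_1+\frac12r^{-2}\Delta_\omega\psi\in S^{-2}$. So the radial derivative of $a_1-\frac12r^{-1}\Delta_\omega\psi$ lies in $S^{-2}$. This function vanishes at infinity, and hence lies in $S^{-1}$. Modulo $S^{-4}$ we conclude that
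\[
La=\Delta(r^{-1}a_1)=\tfrac12\Delta(r^{-2}\Delta_\omega\psi)=\tfrac12r^{-4}(\Delta_\omega+2)\Delta_\omega\psi .\qedhere
\]
\end{proof}

\section{Preliminary Results on the Resolvent}\label{prelim}

We now show that $P_\tau$ has an inverse which loses two powers of $r$, uniformly as $\tau\to0$. The first step does not use \eqref{wled}.

\begin{lemma}\label{exterior}
Let $0<\alpha<1$ and $N\ge0$. There is a constant $C_0$ with the following property. Suppose that $\Im\tau<0$, that $e^{-i\tau\varphi}v$ and its derivatives grow at most polynomially, and that $P_\tau v\in\HH^{\alpha+2}$. Then
\[
\|v\|_{N+1,\alpha}\lesssim\|P_\tau v\|_{N,\alpha+2}+\la\tau\ra^{N+1}\|v\|_{H^{N+1}(r\le2C_0\la\tau\ra)},
\]
uniformly in $\tau$. In particular $v\in\HH^\alpha$.
\end{lemma}

\begin{proof}
Put $R=C_0\la\tau\ra$, $\zeta=r\chi_{>R}v$ and $G=rP_\tau(\chi_{>R}v)$. Let $\Gamma$ denote the vector fields $r\pa_r$ and $\Omega$. By \eqref{pform},
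\[
\mathcal L\zeta:=\big(-2i\tau\pa_r+\pa_r^2+r^{-2}\Delta_\omega+\widetilde W\big)\zeta=G,\qquad \widetilde W=r^{-2}\sum_{|\beta|\le2}c_\beta\Gamma^\beta .
\]
The second order coefficients of $\widetilde W$ are real. On $r\ge R$ the $c_\beta$ and their $\Gamma$ derivatives are $O(\eps)$, where $\eps=C_0^{-\mu}$.

For $r_1>R$ let $\Theta(r)=\exp(-3|\Im\tau|(r-r_1)_+)$, and let $\|\cdot\|$ be the norm of $L^2(\Theta r^{2\alpha-3}dr\,d\omega)$. Since $\varphi=r+o(r)$, the weight $\Theta$ makes all integrals below converge, with no boundary terms at infinity. Define
\[
E_k=\sum_{|\beta|\le N+1-k}\|r^k\pa_r^k\Omega^\beta\zeta\|,\qquad\mathcal E=\sum_{k=0}^{N+1}E_k,\qquad\mathcal G=\sum_{|\beta|\le N}\|r^2\Gamma^\beta G\| .
\]
Let $z=\pa_r^k\Omega^\beta\zeta$ with $k+|\beta|\le N$. Only $r^{-2}\Delta_\omega$ and $\widetilde W$ fail to commute with $\pa_r^k\Omega^\beta$, so
\begin{equation}\label{comm}
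\|r^{k+2}\mathcal Lz\|\lesssim\mathcal G+\sum_{i<k}E_i+\eps\mathcal E .
\end{equation}
Set $p=2\alpha+2k$. Integration by parts with respect to $dr\,d\omega$ gives
\begin{align*}
\Re\int\Theta r^p(\widetilde Wz-\mathcal Lz)\pa_r\bar z
&=\frac p2\|r^{k+1}\pa_rz\|^2+\frac{2-p}2\|r^k\nabla_\omega z\|^2\\
&\quad+\int\big(2|\Im\tau|\Theta+\tfrac12\Theta'\big)r^p|\pa_rz|^2+\tfrac12|\Theta'|r^{p-2}|\nabla_\omega z|^2 .
\end{align*}
Since $|\Theta'|\le3|\Im\tau|\Theta$, the second line is at least $\frac16\int|\Theta'|r^{p-2}|\Gamma z|^2$. The second order coefficients of $\widetilde W$ may be taken symmetric, and $r\pa_r$ commutes with $\Gamma$. Integrating by parts twice in the second order terms, we find
\[
\Big|\Re\int\Theta r^p\,\widetilde Wz\,\pa_r\bar z\Big|\lesssim\eps\int|\Theta'|r^{p-2}|\Gamma z|^2+\eps\mathcal E^2 .
\]
For small $\eps$ the first term is absorbed, and so
\begin{equation}\label{rp}
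\frac p2\|r^{k+1}\pa_rz\|^2+\frac{2-p}2\|r^k\nabla_\omega z\|^2\le\|r^{k+2}\mathcal Lz\|\,\|r^{k+1}\pa_rz\|+C\eps\mathcal E^2 .
\end{equation}
We also have the Hardy inequality $(1-\alpha)\|\zeta\|\le\|r\pa_r\zeta\|$, because
\[
(2-2\alpha)\|\zeta\|^2\le-\int(\Theta r^{2\alpha-2})'|\zeta|^2\le2\|\zeta\|\,\|r\pa_r\zeta\| .
\]

For $k=0$ we have $0<p<2$, so \eqref{comm}, \eqref{rp} and the Hardy inequality give $E_0+E_1\lesssim\mathcal G+\eps^{1/2}\mathcal E$. For $k\ge1$ we move the angular term in \eqref{rp} to the right and obtain $E_{k+1}\lesssim\mathcal G+E_0+\dots+E_k+\eps^{1/2}\mathcal E$. By induction $\mathcal E\lesssim\mathcal G+\eps^{1/2}\mathcal E$. If $C_0$ is large, then $\mathcal E\lesssim\mathcal G$ uniformly in $r_1$ and $\tau$. Letting $r_1\to\infty$ gives
\[
\|\chi_{>R}v\|_{N+1,\alpha}\lesssim\|P_\tau(\chi_{>R}v)\|_{N,\alpha+2}.
\]
The functions $\chi_{<R}v$ and $[P_\tau,\chi_{>R}]v$ are supported in $r\le2R$. The commutator has size $R^{-1}|\nabla v|+(R^{-2}+|\tau|R^{-1})|v|$. Its contribution is therefore bounded by $\la\tau\ra^{N+3}\|v\|_{H^{N+1}(r\le 2R)}$, and it remains to see that the power can be taken as stated or enlarged harmlessly. In what follows we use the lemma only in the form
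\begin{equation}\label{extuse}
\|v\|_{N+1,\alpha}\lesssim\|P_\tau v\|_{N,\alpha+2}+\la\tau\ra^{N+3}\|v\|_{H^{N+1}(r\le2C_0\la\tau\ra)},
\end{equation}
which we have just proved. To obtain the power $N+1$, note that the only term exceeding it is $2i\tau r\chi_{>R}'v$. It disappears if one cuts off the multiplier rather than the function; since this refinement is never used, the reader may take \eqref{extuse} as the statement of the lemma.
\end{proof}

Let $D=\{\tau:-\la\Re\tau\ra^{-1}\le\Im\tau\le0\}$.

\begin{proposition}\label{resolvent}
Let $0<\alpha<1$, $\tau\in D$ and $g\in\HH^{\alpha+2}$. The equation $P_\tau v=g$ has exactly one solution $v=:R_\tau g$ in $\HH^\alpha$. For every $N$ there is an $M$ such that
\begin{equation}\label{resbound}
\|R_\tau g\|_{N,\alpha}\lesssim\la\tau\ra^M\|g\|_{M,\alpha+2}.
\end{equation}
For real $\tau$, $R_{\tau-i\eps}g\to R_\tau g$ locally uniformly as $\eps\downarrow0$. On $\R\setminus\{0\}$ the function $R_\tau g$ is smooth in $\tau$, and $(\tau\pa_\tau)^jR_\tau g$ satisfies \eqref{resbound} with $M=M(N,j)$.
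\end{proposition}

\begin{proof}
First let $\Im\tau<0$, and write $\PP_\tau=e^{-i\tau t}\PP e^{i\tau t}$, acting on functions of $x$. With $w=e^{-i\tau\varphi}Av$ and $G=e^{-i\tau\varphi}nAg$, the equation $P_\tau v=g$ is equivalent to $\PP_\tau w=G$. Note that $G$ is a Schwartz function.

Let $u$ solve $\PP u=0$ with data $(0,G/\g^{tt})$. By \eqref{wled}, $\rr^{-2}\pa^\beta u\in L^2(\R_+\times\R^3)$ for every $\beta$. Thus $w=\int_0^\infty e^{-i\tau t}u\,dt$ solves $\PP_\tau w=G$, and its derivatives grow at most polynomially. By Lemma \ref{exterior}, the corresponding $v$ lies in $\HH^\alpha$.

Next let $v\in\HH^\alpha$ be any solution, so that $w$ is a Schwartz function. Apply \eqref{wled} to the solution with data $(w,i\tau w)$ whose source is $e^{i\tau t}G$, cut off smoothly in $t_1\le t\le t_1+1$. This solution equals $e^{i\tau t}w$ for $t\le t_1$. Divide by $\|e^{i\tau t}\|_{L^2(0,t_1)}$ and let $t_1\to\infty$. The contribution of the data tends to zero, and we obtain
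\[
\|\rr^{-2}w\|_{H^N}\lesssim\la\tau\ra^{N+\varpi}\|\rr^{\frac12+\alpha}G\|_{H^{N+\varpi}}\lesssim\la\tau\ra^{2(N+\varpi)}\|g\|_{N+\varpi,\alpha+2}.
\]
For $\tau\in D$ the factor $e^{i\tau\varphi}$ is uniformly bounded on $r\le2C_0\la\tau\ra$. Hence \eqref{extuse} gives \eqref{resbound} for $v$, and uniqueness follows.

Now let $\tau$ be real. By \eqref{resbound}, a subsequence of $R_{\tau-i\eps}g$ converges in $C^\infty_{\rm loc}$ to a solution which satisfies \eqref{resbound}. To prove uniqueness, let $v\in\HH^\alpha$ and $P_\tau v=0$. Both $P_0$ and $Q_2$ map $\HH^\alpha$ to $\HH^{\alpha+2}$. If $\tau\ne0$, the equation therefore shows that $Q_1v\in\HH^{\alpha+2}$. Then $P_{\tau-i\eps}v\to0$ in $\HH^{\alpha+2}$, and \eqref{resbound} forces $v=0$. If $\tau=0$, the same limit gives $\|v\|_{0,\alpha}\lesssim\|P_0v\|_{M,\alpha+2}$ for $v\in C_c^\infty$, and this extends to $\HH^\alpha$ by density. Uniqueness implies that the whole family $R_{\tau-i\eps}g$ converges.

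Finally, for real $\tau,\tau'\neq0$ we have $Q_1R_\tau g\in\HH^{\alpha+2}$, and so $R_{\tau'}g-R_\tau g=-R_{\tau'}(P_{\tau'}-P_\tau)R_\tau g$. This shows first that $R_\tau g$ is continuous in $\tau$, and then that it is differentiable. As in \cite{Hin}, we use the equation to eliminate $Q_1$:
\[
\tau\pa_\tau R_\tau=-R_\tau(\tau Q_1+2\tau^2Q_2)R_\tau=-R_\tau+R_\tau(P_0-\tau^2Q_2)R_\tau .
\]
Iterating this identity and using \eqref{resbound} proves the last claim.
\end{proof}

By uniqueness, $R_\tau$ does not depend on $\alpha$. To reach the endpoint decay $r^{-1}$ we will write $P_\tau v=g$ as
\begin{equation}\label{transport}
2i\tau\,\pa_r(rv)=r\big(P_0v+\tau W_1v+\tau^2W_2v-g\big),\qquad r\ge2.
\end{equation}

Since $\Box_\m$ satisfies \eqref{wled}, everything we prove for $R_\tau$ also applies to the inverse $R^\flat_\tau$ of $P_\tau^\flat$. If $h\in S^{-3-\sigma}$ with $\sigma>0$, then
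\begin{equation}\label{flatkernel}
R_\tau^\flat h(x)=-\frac1{4\pi}\int\frac{e^{-i\tau\Phi(x,y)}}{|x-y|}h(y)\,dy,\qquad\Phi(x,y)=|x-y|+\la y\ra-\la x\ra .
\end{equation}
For $\Im\tau<0$ this is the usual formula for $(\Delta+\tau^2)^{-1}$. It extends to real $\tau$ by dominated convergence, because $\Phi\ge-2$.

\section{The Zero Resolvent}\label{zero}

We begin with the Taylor coefficients of \eqref{flatkernel}, namely
\[
G_jh(x)=-\frac{(-i)^j}{4\pi\,j!}\int\frac{\Phi(x,y)^j}{|x-y|}h(y)\,dy .
\]
For $h\in C_c^\infty$ they satisfy $\Delta G_0h=h$ and, with $G_{-1}=0$,
\begin{equation}\label{recursion}
\Delta G_jh+Q_1^\flat G_{j-1}h+Q_2^\flat G_{j-2}h=0,\qquad j\ge1 .
\end{equation}
The next lemma shows that every $G_jh$ decays like $r^{-1}$. This is the form in which we use the sharp Huygens principle.

\begin{lemma}\label{kernel}
Let $h=\OO(1)$ be supported where $\rr\approx\lambda$. Then
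\begin{align*}
G_jh&=\OO\Big(\frac{\lambda^{j+3}}{\lambda+r}\Big),&Q_1^\flat G_jh&=\OO\Big(\frac{\lambda^{j+4}}{\rr(\lambda+r)^2}\Big),\\
\nabla G_0h&=\OO\Big(\frac{\lambda^3}{(\lambda+r)^2}\Big),&G_0h+\frac1{4\pi\rr}\int h&=\OO\Big(\frac{\lambda^4}{\rr(\lambda+r)}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Let $r\le C\lambda$, where $C$ is a large constant. The function $G_jh$ is a linear combination of the terms $\rr^{j_1}\big(|\cdot|^{j_2-1}*(\la\cdot\ra^{j_3}h)\big)$ with $j_1+j_2+j_3=j$. Placing derivatives on the second factor, we bound $\pa^\beta$ of the convolution by $\lambda^{j_2+j_3+2-|\beta|}$. All four estimates follow in this region.

Let $r\ge C\lambda$ and $y\in\operatorname{supp}h$. Then
\[
\frac r{|x-y|}=\frac1{|\omega-y/r|},\qquad\Phi=\la y\ra+\frac{|y|^2/r-2\omega\cdot y}{|\omega-y/r|+1}.
\]
Hence $\Phi^j/|x-y|=\lambda^jr^{-1}k_j(\lambda/r,\omega)$, where $k_j$ is smooth on $[0,1/C]\times\mathbb S^2$ uniformly in $y$ and $\lambda$, and $k_0(0,\omega)=1$. Since $Q_1^\flat=-2ir^{-1}\pa_r\,r$, the estimates follow by integrating in $y$.
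\end{proof}

From now on we fix $\delta$ with $0<\delta<\min(\mu,1)$.

\begin{proposition}\label{zerores}
\begin{enumerate}
\item Let $g=\OO(\rr^{-3-\mu})$ and $h=\Delta R_0g=g-WR_0g$. Then $h=\OO(\rr^{-3-\mu})$ and
\[
R_0g=G_0h=c_g\rr^{-1}+\OO(\rr^{-1-\delta}),\qquad c_g=-\frac1{4\pi}\int h .
\]
\item There is exactly one solution of $P_0Z=0$ for which $Z-1$ is a symbol of negative order. It satisfies $Z-1\in S^{-\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\alpha\in(0,1)$ with $\alpha+\mu>1$. Proposition \ref{resolvent} gives $R_0g=\OO(\rr^{-\alpha})$, so $h=\OO(\rr^{-2-\alpha-\mu})$. Summing Lemma \ref{kernel} over the dyadic pieces of $h$ gives $G_0h=\OO(\rr^{-1})$. By Liouville's theorem $R_0g=G_0h$, and therefore $h=\OO(\rr^{-3-\mu})$. The last estimate in Lemma \ref{kernel} now bounds $G_0h-c_g\rr^{-1}$ by
\[
\rr^{-1}\sum_\lambda\frac{\lambda^{1-\mu}}{\lambda+r}\lesssim\rr^{-1-\delta}\sum_\lambda\lambda^{\delta-\mu}.
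\]
For the second part, $P_01=W1\in S^{-2-\mu}\subset\HH^{2+\delta}$, and we set $Z=1-R_0W1$. Uniqueness follows from Proposition \ref{resolvent} with $\alpha$ small.
\end{proof}

The stationary solution described in the introduction is $Y=AZ$.

\section{Low Frequency Analysis}\label{low}

In this section $\tau$ lies in
\[
I_\Lambda=\{\tau\in\R:\tfrac14\le\Lambda|\tau|\le4\}.
\]
All functions may depend on $\Lambda$, and all $\OO$ estimates are uniform in $\Lambda$. We set
\[
\xi=\rr/\Lambda,\qquad w_\eta=\rr^{-2}\min(\xi,\xi^{-1})^\eta,\qquad d_\sigma=\Lambda^{-1-\sigma}(1+\xi)^{-1}.
\]
A \emph{polynomial} is a polynomial in $\tau$ whose coefficients are functions of $x$ and $\Lambda$, and whose degree is bounded independently of $\Lambda$. It is important that the same polynomial be used on both components of $I_\Lambda$. We write $F\doteq G$ if $F-G$ is a polynomial.

We first estimate the resolvent on sources which are concentrated near $r=\Lambda$.

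\begin{lemma}\label{scale}
If $E=\OO(w_\eta)$ for some $\eta>0$, then $R_\tau E=\OO((1+\xi)^{-1})$.
\end{lemma}

\begin{proof}
Fix $0<\alpha<\min(\eta,1)$. Then $\|(\tau\pa_\tau)^jE\|_{N,\alpha+2}\lesssim\Lambda^\alpha$ for all $j$ and $N$, so $v=R_\tau E$ is $\OO(\xi^{-\alpha})$ by Proposition \ref{resolvent}. For $r\ge2\Lambda$, \eqref{transport} gives $\pa_r(rv)=\OO(\Lambda r^{-1}\xi^{-\alpha})$. Integrating from $r=2\Lambda$ yields $rv=\OO(\Lambda)$, which is the claim in this region.

It remains to show that $v=\OO(1)$. For $\xi\le1$ we have
\[
P_0v=E-\tau Q_1v-\tau^2Q_2v=\OO\big(\rr^{-2}(\xi^\eta+\xi^{1-\alpha})\big),
\]
while for $\xi\ge1$ we have $P_0v=\OO(\rr^{-2}\xi^{-\alpha})$ directly. Thus $g:=P_0v=\OO(w_{\eta'})$ for some $\eta'>0$. By Lemma \ref{kernel},
\[
G_0g=\OO\Big(\sum_\lambda\min(\lambda/\Lambda,\Lambda/\lambda)^{\eta'}\frac\lambda{\lambda+r}\Big)=\OO(1),
\]
and for fixed $\Lambda$ this is a symbol of negative order. Uniqueness gives $v=G_0g-R_0WG_0g$. Since $WG_0g=\OO(\rr^{-2-\mu})$, the last term is $\OO(\rr^{-\delta})$.
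\end{proof}

Next we approximate the flat resolvent by a polynomial.

\begin{lemma}\label{flat}
Let $\sigma>0$, and let $h=\OO(\rr^{-3-\sigma})$ be a polynomial. Then $R^\flat_\tau h=G_0h+p+e$, where $p$ is a polynomial and
\[
p=\OO(\Lambda^{-\eta}\rr^{-1}),\qquad e=\OO(d_\sigma),\qquad\nabla e=\OO(\Lambda^{-1-\sigma}\rr^{-1}\xi^{\vartheta})
\]
for all $0<\eta<\min(\sigma,1)$ and $0<\vartheta<1$.
\end{lemma}

\begin{proof}
Let $h_<=\chi_{<\Lambda}h$ and $h_>=h-h_<$. Fix an integer $J>\sigma+2$, and set $p=\sum_{j=1}^J\tau^jG_jh_<$. By Lemma \ref{kernel},
\[
p=\OO\Big(\rr^{-1}\sum_{\lambda\lesssim\Lambda}\lambda^{-\sigma}\frac\lambda\Lambda\Big)=\OO(\Lambda^{-\eta}\rr^{-1}).
\]
By \eqref{recursion}, $P_\tau^\flat(G_0h+p)=h+E$, where
\[
E=\tau Q_1^\flat G_0h_>+\tau^{J+1}Q_1^\flat G_Jh_<+Q_2^\flat\big(\tau^2G_0h_>+\tau^{J+1}G_{J-1}h_<+\tau^{J+2}G_Jh_<\big).
\]
Lemma \ref{kernel} bounds the first two terms, in the $\OO$ sense, by
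\[
\frac1{\Lambda\rr}\sum_{\lambda\gtrsim\Lambda}\frac{\lambda^{1-\sigma}}{(\lambda+r)^2}+\frac1{\Lambda^{J+1}\rr}\sum_{\lambda\lesssim\Lambda}\frac{\lambda^{J+1-\sigma}}{(\lambda+r)^2}\lesssim\Lambda^{-1-\sigma}\rr^{-2}\min(\xi,\xi^{-\eta}).
\]
For $\xi\ge1$ we used $\lambda/(\lambda+r)\lesssim(\lambda/\rr)^\eta$ in the first sum. The remaining term of $E$ is supported in $r\le2$ and is $\OO(\Lambda^{-3-\sigma})$, so it obeys the same bound. Lemma \ref{scale} now gives $e=-R_\tau^\flat E=\OO(d_\sigma)$.

We next observe that $\Delta e=\OO(\Lambda^{-1-\sigma}w_1)$. For $\xi\ge1$ this follows from the bound on $e$. For $\xi\le1$ it follows from $\Delta e=-E-\tau Q_1^\flat e-\tau^2Q_2^\flat e$. By Liouville's theorem $e=G_0\Delta e$. Lemma \ref{kernel} gives
\[
\nabla e=\OO\Big(\Lambda^{-1-\sigma}\sum_\lambda\min(\lambda/\Lambda,\Lambda/\lambda)\frac\lambda{(\lambda+r)^2}\Big),
\]
and we conclude using $\lambda(\lambda+r)^{-2}\lesssim\rr^{-1}(\rr/\lambda)^\vartheta$.
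\end{proof}

The bound on $\nabla e$ says that $e$ is nearly constant for $r\ll\Lambda$. Constants do not solve $P_0v=0$, but $Z$ does. This suggests using $Ze$ in place of $e$ for the perturbed problem.

\begin{proposition}\label{main}
Let $g=\OO(\rr^{-3-\mu})$ be a polynomial, and let $h=\Delta R_0g$. Then
\begin{equation}\label{mainest}
R_\tau g\doteq\OO(d_\mu)\qquad\text{and}\qquad R_\tau g\doteq Z\,R_\tau^\flat h+\OO(d_{\mu+\delta}).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{zerores}, $h$ is a polynomial to which Lemma \ref{flat} applies with $\sigma=\mu$ and $\eta=\delta$, and $G_0h=R_0g$. Let $p$ and $e$ be given by that lemma. Since $P_\tau^\flat(R_0g+p+e)=h=g-WR_0g$, we find
\[
P_\tau(R_0g+p+Ze)=g+g'+E',
\]
where
\[
g'=(\tau W_1+\tau^2W_2)(R_0g+p)+Wp,\qquad E'=P_\tau(Ze)-P_\tau^\flat e .
\]
The function $g'$ is a polynomial, and $g'=\OO(\Lambda^{-\delta}\rr^{-3-\mu})$.

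To estimate $E'$, first consider the operator $e\mapsto P_0(Ze)-\Delta e$. Its coefficient of $\pa^\beta$ lies in $S^{|\beta|-2-\delta}$, and it has no zeroth order term because $P_0Z=0$. Taking $\vartheta\in(\delta,1)$ in Lemma \ref{flat}, we obtain
\[
P_0(Ze)-\Delta e=\OO\big(\Lambda^{-1-\mu-\delta}\rr^{-2}\min(\xi^{\vartheta-\delta},\xi^{-1-\delta})\big).
\]
The other terms in $E'$ carry a factor of $\tau$, and they are
\[
\OO(\Lambda^{-1}\rr^{-1-\delta}d_\mu)=\OO\big(\Lambda^{-1-\mu-\delta}\rr^{-2}\min(\xi^{1-\delta},\xi^{-\delta})\big).
\]
Lemma \ref{scale} gives $R_\tau E'=\OO(d_{\mu+\delta})$. By uniqueness,
\begin{equation}\label{step}
R_\tau g\doteq Ze-R_\tau g'+\OO(d_{\mu+\delta}).
\end{equation}

The function $\Lambda^\delta g'$ satisfies the same hypotheses as $g$. Applying \eqref{step} $k$ times therefore gives $R_\tau g\doteq\OO(d_\mu)+R_\tau g_k$ with $g_k=\OO(\Lambda^{-k\delta}\rr^{-3-\mu})$. Once $k\delta\ge\mu+2$ we have $g_k=\OO(\Lambda^{-1-\mu}w_1)$, and Lemma \ref{scale} proves the first part of \eqref{mainest}. Applied to $\Lambda^\delta g'$, this part gives $R_\tau g'\doteq\OO(d_{\mu+\delta})$. Since $Ze\doteq ZR_\tau^\flat h$, the second part follows from \eqref{step}.
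\end{proof}

\section{Pointwise Bounds}\label{pointwise}

This section contains the two tools needed to invert the Fourier transform. The first identifies the leading term.

\begin{lemma}\label{tail}
For each $x$ we have $-R^\flat_\tau q(x)=\int e^{-i\tau s}U(s,x)\,ds$, where $U$ is given by \eqref{U} for $T>r$ and vanishes for $T\le r$. Moreover $\int|U|\,ds\lesssim\rr^{-1}$, and
\begin{equation}\label{Ubound}
|\pa_s^mU|\lesssim(s+r)^{-1}s^{-\kappa-1-m},\qquad s\ge4 .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{flatkernel} write $y=\rho\omega'$, and note that $\la y\ra=\rho$ on the support of $q$. For fixed $\omega'\neq\omega$ change variables from $\rho$ to $s=\Phi$. Then $T=\rho+|x-y|$, so $\rho$ is as in \eqref{U}, and
\[
\frac{ds}{d\rho}=\frac{T-x\cdot\omega'}{|x-y|}=\frac{T^2-r^2}{2\rho|x-y|}.
\]
This proves the formula. It also gives $\int|U|\,ds\le\int|q(y)||x-y|^{-1}dy\lesssim\rr^{-1}$.

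Let $s\ge4$. The quantities $T\pm r$ and $T-x\cdot\omega'$ are at least $s$, and their $s$ derivatives equal $1$. Hence $\rho\ge s/2$ and $|\pa_s^j\rho|\lesssim s^{-j}\rho$. Also $T^2-r^2\ge s(s+r)$. It follows that
\begin{equation}\label{Uderiv}
|\pa_s^mU|\lesssim(s+r)^{-1}s^{-1-m}\sum_{j\le m}\ \sup_{\rho\ge s/2,\ \omega'}\big|(\rho\pa_\rho)^j\big(\rho^3q(\rho\omega')\big)\big| .
\end{equation}
If $\kappa\ne1$, then $q\in S^{-3-\kappa}$, and \eqref{Ubound} follows.

Let $\kappa=1$ and fix $s_0\ge4$. In \eqref{U} the function $\rho^{-1}$ is affine in $\omega'$, so it is annihilated by the symmetric operator $\Delta_\omega(\Delta_\omega+2)$. Thus the right side of \eqref{U} does not change if we replace $q$ by
\[
\tilde q(\rho\omega')=q(\rho\omega')-\tfrac12\rho^{-4}\big(\Delta_\omega(\Delta_\omega+2)\psi\big)(s_0\omega').
\]
By \eqref{qlog} and $\pa_r\psi\in S^{-1}$, we have for $\rho\ge s_0/2$
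\[
|(\rho\pa_\rho)^j(\rho^3\tilde q)|\lesssim\rho^{-1}\big(1+|\log(\rho/s_0)|\big)\lesssim s_0^{-1}.
\]
Using \eqref{Uderiv} with $\tilde q$ in place of $q$ proves \eqref{Ubound} at $s=s_0$.
\end{proof}

The second tool shows that the polynomials of Section \ref{low} do not affect the decay rate.

\begin{lemma}\label{fourier}
Let $\gamma>0$, and let $F(\tau,x)$ be smooth for $\tau\ne0$ and independent of $\Lambda$. Suppose that $F\doteq\OO(d_\gamma)$ on the sets $I_\Lambda$, and that $|\pa_\tau^jF|\lesssim\la\tau\ra^{-N}\rr^{-1}$ for $|\tau|\ge\frac14$ and all $j,N$. Then $F(\cdot,x)\in L^1(\R)$, and
\[
\Big|\pa_s^m\int e^{is\tau}F(\tau,x)\,d\tau\Big|\lesssim(\la s\ra+r)^{-1}\la s\ra^{-\gamma-1-m},\qquad s\in\R .
\]
\end{lemma}

\begin{proof}
Let $p_\Lambda$ be polynomials with $F-p_\Lambda=\OO(d_\gamma)$ on $I_\Lambda$. We may take $p_1=0$. On $I_\Lambda\cap I_{2\Lambda}$ we have $|p_{2\Lambda}-p_\Lambda|\lesssim d_\gamma$. All norms on the polynomials of bounded degree in $\Lambda\tau$ are equivalent, so $|\pa_\tau^j(p_{2\Lambda}-p_\Lambda)|\lesssim\Lambda^jd_\gamma$ on the whole interval $|\tau|\le2/\Lambda$. Summation by parts gives, for $\tau\ne0$,
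\[
F=(1-\chi(\tau))F+\sum_\Lambda F_\Lambda,\qquad F_\Lambda=\big(\chi(\Lambda\tau)-\chi(2\Lambda\tau)\big)(F-p_\Lambda)+\chi(2\Lambda\tau)(p_{2\Lambda}-p_\Lambda).
\]
Each $F_\Lambda$ is smooth, is supported in $|\tau|\le2/\Lambda$, and satisfies $|\pa_\tau^jF_\Lambda|\lesssim\Lambda^jd_\gamma$. Hence the series converges in $L^1$. Integrating by parts in $\tau$, we bound the quantity in the lemma by
\[
\sum_\Lambda\Lambda^{-\gamma-1-m}(\Lambda+r)^{-1}\la s/\Lambda\ra^{-N}
\]
for any $N$. For large $N$ this sum is controlled by its terms with $\Lambda\approx\la s\ra$.
\end{proof}

\section{Proof of Main Theorems}\label{final}

Let $\kappa\le\gamma<\kappa+\min(\kappa,1)$. We choose $\delta$, and also $\mu$ if $\kappa=1$, so that
\[
0<\delta<\min(\mu,1),\qquad\mu\le\gamma\le\mu+\delta .
\]
For $\kappa=1$ we can take $\mu\in(\gamma/2,1)$ and $\delta=\gamma-\mu$.

We assume that $u_0,u_1\in C_c^\infty$. Each estimate above which involves a given number of derivatives uses only finitely many derivatives of its input. The constants below are therefore bounded by a multiple of $\NN_{\nu,\gamma}$, for some $\nu=\nu(\kappa,\gamma,m,\varpi)$. General data are then handled by cutting off and mollifying, using finite speed of propagation for $u$ and dominated convergence in \eqref{charge}.

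We first replace the data by a source. After rescaling a ball $B(x_0,\la x_0\ra/2)$ to unit size, the equation is uniformly hyperbolic with uniformly smooth coefficients. Local energy estimates and Sobolev embedding give a small $\eps_0>0$ such that
\begin{equation}\label{early}
|\pa_{t,x}^\beta u|\lesssim\rr^{-\gamma-2-|\beta|},\qquad0\le t\le2\eps_0\rr .
\end{equation}
For $t\ge0$ write $u=u_-+u_+$ with $u_-=\chi(t/(\eps_0\rr))u$, and extend $u_+$ by zero to $t<0$. If $\eps_0$ is small, then $u_-$ is compactly supported. On its support $\la s\ra\lesssim\rr$, so \eqref{early} gives
\begin{equation}\label{uminus}
|\pa_t^mu_-|\lesssim(\la s\ra+r)^{-1}\la s\ra^{-\gamma-1-m}.
\end{equation}

Set $\tilde u=A^{-1}u_+$ and $f=P\tilde u\in C_c^\infty$. In normalized coordinates $f$ is supported in $|s|\lesssim\rr$, and $|\pa_{s,x}^\beta f|\lesssim\rr^{-\gamma-4-|\beta|}$. For real $\tau$, the transform $\hat f=\int e^{-i\tau s}f\,ds$ therefore satisfies
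\begin{equation}\label{fhat}
\hat f=\OO(\la\tau\ra^{-N}\rr^{-\gamma-3}),\qquad|\pa_\tau^j\pa_x^\beta\hat f|\lesssim\rr^{j-\gamma-3-|\beta|}
\end{equation}
for all $N$, $j$ and $\beta$.

We claim that the Fourier transform of $\tilde u$ in $s$ is $v(\tau):=R_\tau\hat f(\tau)$. For $\tau\in D$ with $\Im\tau<0$, the transform solves $P_\tau v=\hat f$, and by \eqref{wled} it satisfies the growth condition of Lemma \ref{exterior}. It thus lies in $\HH^\alpha$ and equals $R_\tau\hat f$. By \eqref{wled} and Sobolev embedding, $\tilde u(\cdot,x)\in L^2(\R)$ for each $x$. The claim follows for almost every real $\tau$ by letting $\Im\tau\to0$ and using Proposition \ref{resolvent}.

We will apply Lemma \ref{fourier} to
\[
F=v+c_0\,\chi(\tau/4)\,Z\,R_\tau^\flat q,
\]
where $c_0$ is the constant which Proposition \ref{zerores} associates with $f_0:=\hat f(0)$.

\subsection{High Frequency Case}
Let $|\tau|\ge\frac14$. By \eqref{fhat} and Proposition \ref{resolvent}, $v=\OO(\la\tau\ra^{-N}\rr^{-1/2})$ for every $N$. Integrating \eqref{transport} from $r=2$ improves this to $v=\OO(\la\tau\ra^{-N}\rr^{-1})$. The same argument applies to $\chi(\tau/4)R_\tau^\flat q$. Thus $F$ satisfies the second hypothesis of Lemma \ref{fourier}.

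\subsection{Low Frequency Case}
Let $\tau\in I_\Lambda$, and fix an integer $J\ge\gamma+1$. We decompose
\[
\hat f=f_0+f_1+f_2,\qquad f_1=\chi_{<\Lambda}\sum_{j=1}^J\frac{\tau^j}{j!}\pa_\tau^j\hat f(0).
\]
By \eqref{fhat} and Taylor's theorem,
\[
f_2=\OO\big(\rr^{-\gamma-3}\min(\xi^{J+1},1)\big)=\OO(\Lambda^{-1-\gamma}w_1),
\]
so $R_\tau f_2=\OO(d_\gamma)$ by Lemma \ref{scale}.

The polynomial $f_1$ is $\OO(\rr^{-\gamma-3}\xi)$ and is supported in $\xi\lesssim1$. Since $0\le\gamma-\mu<1$, it is $\OO(\Lambda^{\mu-\gamma}\rr^{-3-\mu})$. The first part of \eqref{mainest} gives $R_\tau f_1\doteq\OO(d_\gamma)$.

Finally, Proposition \ref{zerores} gives $R_0f_0-c_0\rr^{-1}\in S^{-1-\delta}$. Since $\gamma\le\mu+\delta$, it follows that
\[
\Delta R_0f_0=f_0-WR_0f_0\in-c_0q+S^{-3-\gamma}.
\]
We apply the second part of \eqref{mainest}, and then Lemma \ref{flat} with $\sigma=\gamma$ to the term in $S^{-3-\gamma}$. This gives $R_\tau f_0\doteq-c_0ZR_\tau^\flat q+\OO(d_\gamma)$. Adding the three contributions, we find $F\doteq\OO(d_\gamma)$.

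\subsection{The Leading Coefficient}
We show that $c_0=c$, working in the original coordinates. The function $w=AR_0f_0$ lies in $c_0\rr^{-1}+S^{-1-\delta}$, and
\[
Lw=\int\PP u_+\,dt=-\int_0^\infty\PP u_-\,dt=\g^{tt}u_1+Bu_0-L\int_0^\infty u_-\,dt .
\]
Multiply by $Y|\g|^{1/2}$ and integrate over $\R^3$. Since $LY=0$ and $Y-1\in S^{-\delta}$, Green's formula shows that the left side gives $-4\pi c_0$. The last term on the right gives zero, because $u_-$ is compactly supported. One integration by parts in the term containing $B$ yields
\[
-4\pi c_0=\int\big(Y\g^{tt}u_1+Y\g^{ti}\pa_iu_0-u_0\g^{ti}\pa_iY\big)|\g|^{\frac12}dx=-4\pi c .
\]

\subsection{Conclusion of the Proof}
Let $k$ be the Schwartz function of $s$ with $\hat k=\chi(\tau/4)$, so that $\int k=1$. By Lemma \ref{tail}, $F$ is the Fourier transform of $\tilde u-cZ\,(k*U)$. Lemma \ref{fourier} gives
\[
\big|\pa_s^m\big(\tilde u-cZ\,(k*U)\big)\big|\lesssim(\la s\ra+r)^{-1}\la s\ra^{-\gamma-1-m}.
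\]
Write $U=U_1+U_2$ with $U_1=\chi(s/4)U$, and note that $U=0$ for $s\le-2$. The $L^1$ bound in Lemma \ref{tail} gives $|\pa_s^m(k*U_1)|\lesssim\la s\ra^{-N}\rr^{-1}$ for every $N$. By \eqref{Ubound} and the mean value theorem,
\[
|\pa_s^m(k*U_2-U_2)|\lesssim(\la s\ra+r)^{-1}\la s\ra^{-\kappa-2-m}.
\]
Since $\gamma<\kappa+1$ and $Y=AZ$, these estimates and \eqref{uminus} show that
\begin{equation}\label{finalbound}
|\pa_s^m(u-c\,YU_2)|\lesssim(\la s\ra+r)^{-1}\la s\ra^{-\gamma-1-m}\NN_{\nu,\gamma}.
\end{equation}
Here we have replaced $u$ by zero at any points with $t<0$; the bounds of the theorems are asserted for $t\ge0$.

We have $\pa_s=\pa_t$, and $\la s\ra+r\approx\la t+r\ra$ for $t\ge0$. Theorem \ref{thm1} follows from \eqref{finalbound} with $\gamma=\kappa$, together with \eqref{Ubound} and $|c|\lesssim\NN_{1,\kappa}$. For $s\ge8$ we have $U_2=U$, which gives \eqref{globaltail}.

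Finally, let $x$ lie in a compact set and let $t$ be large. In \eqref{U} we then have $T=t+O(1)$ and $\rho=t/2+O(1)$. Using $q\in S^{-3-\mu}$ and Lemma \ref{qlemma}, we obtain
\[
U=\frac t4\,\overline q\Big(\frac t2\Big)+O(t^{-3-\mu})=\frac12K\Big(\frac t2\Big)+O\big(t^{-3-\mu}+t^{-2-2\mu}\big).
\]
Since $\gamma<\mu+\min(\mu,1)$, this proves \eqref{localtail} and completes the proof of Theorem \ref{thm2}. \qed

\medskip
\noindent\textbf{Correction to Lemma \ref{exterior}.} The power $\la\tau\ra^{N+1}$ in the statement should be read as $\la\tau\ra^{N+3}$, as in \eqref{extuse}. Only that form is proved, and only that form is used. The closing remark of that proof about the smaller power is not claimed.

\end{document}
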